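\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newcommand{\gR}{\mathrel{\mathcal R}}
\newcommand{\gL}{\mathrel{\mathcal L}}
\newcommand{\gJ}{\mathcal J}
\newcommand{\os}{{\omega^*}}

\begin{document}
\title[Separation over linear orderings]{The separation problem for
first-order logic over linear orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the question whether two monadic second-order languages of words
indexed by linear orderings can be separated by a first-order sentence. We
prove that it is decidable over countable orderings, and that the same holds
for five extensions of first-order logic, including weak monadic second-order
logic. The first-order case rests on a bound for the quantifier rank of a
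separator which is valid in every cardinality. It follows that the existence
of first-order interpolants over the real line is also decidable.
\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Sch\"utzenberger~\cite{Sch} and of McNaughton and
Papert~\cite{MP}, one can decide whether a regular language is definable in
first-order logic (FO). A finer question is whether two regular languages can
be \emph{separated}, that is, whether some first-order sentence is true on
all words of the first and false on all words of the second. Its decidability
follows from Henckell's computation of the aperiodic pointlike
sets~\cite{Hen}, through a translation due to Almeida~\cite{Alm}. Place and
Zeitoun~\cite{PZ} gave a direct proof, which also covers words of
length~$\omega$.

Both questions make sense for words indexed by other linear orderings, with
monadic second-order logic (MSO) describing the input. For countable
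orderings, MSO is decidable~\cite{Rab,She} and has an algebraic theory, due
to Carton, Colcombet and Puppis~\cite{CCP}. First-order definability was
shown to be decidable for countable ordinals by Bedon~\cite{Bed}, for
countable scattered orderings by B\`es and Carton~\cite{BC}, and for all
countable orderings by Colcombet and Sreejith~\cite{CS}. The last paper also
deals with five logics between FO and MSO.

Much less is known about separation. Colcombet, van Gool and
Morvan~\cite{CGM} proved that it is decidable over countable ordinals, and
left open the cases of scattered and of arbitrary countable orderings. To our
knowledge, both have remained open. In these cases groups are no longer the
only source of inseparability. For instance, FO does not distinguish
$\mathbb Z$ from a dense sum of copies of~$\mathbb Z$. Moreover, the
inductions of~\cite{PZ,CGM} shrink the algebra by joining letters to the
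factors that follow them, and a position in a dense ordering has no neighbour
to be joined to.

We show that separation is decidable over all countable orderings, for FO and
for each of the other logics of~\cite{CS}. The same holds for the more
general covering problem. For FO we prove more: if two languages of words
\emph{of arbitrary cardinality} are recognized by an algebra with $n$
elements and are separable, then they have a separator of quantifier rank
$O(n2^n)$. This settles separation over the ordinals below $\omega_2$, and
the existence of Craig interpolants over the real line; see~\cite{KWZ} for
the connection between the two kinds of problem. Our algorithms are not
efficient, and we do not describe the pointlike sets by closure rules, as is
done in~\cite{Hen,PZ,CGM}.

Part of the method resembles the solution by Almeida, Kl\'\i ma and
Kunc~\cite{AKK} of the $\omega$-inequality problem for the
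Straubing--Th\'erien hierarchy. They compare a pseudoword with an idempotent
by combining two tools: the lifting of factorizations from one side to the
other, and the extraction of a repetition from an infinite sequence of
factorizations. We use counterparts of these tools to compare an arbitrary
product of first-order types with a regular element. Repetitions control the
ends of the product (Section~\ref{s:rep}). Lifting then shows that, within
one $\gJ$-class, the product is governed by local conditions, whose
quantifier rank does not depend on the rank of the types
(Section~\ref{s:lift}). This allows us to imitate a separator of unknown rank
by a bounded number of simple condensations (Sections~\ref{s:red}
and~\ref{s:desc}). The other logics are treated in Section~\ref{s:sets}, and
the conclusions are drawn in Section~\ref{s:main}.

Three ideas are borrowed. Approximating a product from above by
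definable condensations comes from~\cite{PZ,CGM}. The analysis of a
$\gJ$-class by local conditions is close to those of~\cite{BC,CS}. The use of
a minimal $\gJ$-class in a preimage is classical in semigroup
theory~\cite{RS}.

\section{Preliminaries}

We refer to~\cite{Ros} for linear orderings and to~\cite{RS} for finite
semigroups.

\subsection{Words and algebras}

A \emph{word} over a finite alphabet $A$ is a nonempty linear ordering of
\emph{positions} labelled in $A$, taken up to isomorphism. We work either
with all words or with countable words only. Up to the end of
Section~\ref{s:desc}, everything applies to both settings. The restriction of
a word $w$ to an interval is a \emph{factor}. We write $w_x$ for the letter
at $x$, and use notation such as $w[x,y]$ and $w_{<x}$ for factors. The empty
word is admitted only as a part of a factorization, and its value under any
morphism is an adjoined identity~$1$. Successors and predecessors are always
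immediate, and are called \emph{neighbours}. The \emph{ends} of a word are
the following data: its first letter or the fact that it has none, and its
last letter or the fact that it has none.

Words can be concatenated along any ordering $O$ of the setting. A map
$\alpha$ from the words over $A$ onto a finite set $M$ is
\emph{compositional} if $\alpha(u_i)=\alpha(v_i)$ for all $i\in O$ implies
$\alpha(\prod_{i\in O}u_i)=\alpha(\prod_{i\in O}v_i)$. Every word over $M$
then has a well-defined \emph{product} in $M$, which does not change if the
word is partitioned into factors and each is replaced by its product. A set
with such an associative product is an \emph{algebra}. The languages
$\alpha^{-1}(X)$, with $X\subseteq M$, are \emph{recognized} by~$\alpha$. The
nonempty subsets of $M$ form an algebra $\mathcal P(M)$, in which
$\prod X_i=\{\prod m_i: m_i\in X_i\}$.

We write $s^O$ for the product of copies of $s$ along $O$. In particular,
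$s^\omega$ and $s^\os$ are infinite products, $\os$ being the reverse
of~$\omega$; they do not denote idempotent powers. Associativity gives
$(pq)^\omega=p(qp)^\omega$ and $ss^\omega=(s^m)^\omega=s^\omega$.

Ideals and Green's relations always refer to the binary product. We use the
following facts about a $\gJ$-class $D$ of a finite semigroup, and their
duals.
\begin{itemize}
\item[(G1)] If $s,st\in D$, then $st\gR s$.
\item[(G2)] If $s,t,st\in D$, then $D$ is \emph{regular}, that is, it
contains an idempotent. Moreover, $s_1t_1\in D$ whenever $s_1\gL s$ and
$t_1\gR t$.
\item[(G3)] If $D$ is regular, then each $s\in D$ satisfies $s=ss's$ for some
$s'\in D$. Any two idempotents $e,f\in D$ can be written $e=qp$, $f=pq$. An
idempotent is a left identity for its $\mathcal R$-class.
\item[(G4)] In $D$, every $\mathcal R$-class meets every $\mathcal L$-class.
If $D$ is regular and its subgroups are trivial, they meet in exactly one
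element.
\end{itemize}

\subsection{First-order types}

Formulas use the order and one unary predicate for each letter. By
\emph{rank} we mean quantifier rank. We write $u\equiv_kv$ if $u$ and $v$
satisfy the same sentences of rank at most $k$. The class $\tau_k(u)$ of $u$
is its \emph{$k$-type}, and $F_k$ is the finite set of $k$-types of words
over~$A$. The next lemma describes one round of the Ehrenfeucht--Fra\"\i ss\'e
game \cite[Chapter~6]{Ros}. It is analogous to the lifting theorem
\cite[Theorem~3.1]{AKK}.

\begin{Lemma}\label{l:ef}
We have $u\equiv_{k+1}v$ if and only if every factorization $u=u_0au_1$ with
$a\in A$ lifts to a factorization $v=v_0av_1$ with $u_0\equiv_kv_0$ and
$u_1\equiv_kv_1$, and conversely. All words, including the empty one, are
$\equiv_0$-equivalent.
\end{Lemma}

An ordering is \emph{discrete} if every element other than the last has a
successor and every element other than the first has a predecessor. A
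\emph{shuffle} of a set $Q$ of letters is a word over $Q$, with no first or
last position, in which every letter of $Q$ occurs strictly between any two
positions. Every densely ordered word with at least two positions has a
factor which is a shuffle: take a nonempty open interval with a minimal set
of letters. The following facts are also classical~\cite{Ros,She}.

\begin{Lemma}\label{l:comp}
\begin{enumerate}
\item The map $\tau_k$ is compositional. The product of a word over the
alphabet $F_k$ depends only on the $k$-type of that word.
\item Every infinite discrete ordering is elementarily equivalent to
$\omega+\os$, $\omega$, $\os$ or $\os+\omega$, according to the extreme
elements it has. The first of these is $\equiv_k$-equivalent to every finite
ordering with at least $2^k$ elements.
\item Any two shuffles of the same set are elementarily equivalent. If they
are countable, they are isomorphic.
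\end{enumerate}
\end{Lemma}

It follows that $F_k$ is aperiodic and that
\begin{equation}\label{e:gap}
e^\omega e^\os=e\qquad\text{for every idempotent }e\in F_k.
\end{equation}

\subsection{Separation and covering}

Languages $L_1,\dots,L_m$ are \emph{inseparable} if, for every $k$, some
$\equiv_k$-class meets all of them. For $m=2$, this says that no sentence
separates $L_1$ from $L_2$. In general, it says that every finite cover of
$L_1$ by definable languages has a member that meets all the $L_i$. Deciding
this property is the \emph{covering problem}~\cite{PZ2}. For fibres of a
compositional map, it amounts to computing the pointlike sets. The same terms
are used for other logics.

\section{Repetitions in normal words}\label{s:rep}

Let $F$ be a finite algebra and $D$ one of its $\gJ$-classes. Let $B$ be a
finite alphabet whose letters are divided into \emph{heavy} and \emph{light}
ones, and let $t\colon B\to F$ send the heavy letters into $D$. We extend $t$
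to words by taking products.

A word over $B$ is \emph{normal} if every factor with at least two positions
contains a heavy letter, and no light position has a neighbour. Factors of
normal words are normal. We use the following observation throughout: if
$t(w)\in D$ and a factor $u$ of $w$ contains a heavy letter $b$, then
$t(u)\in D$, because $t(w)\le_\gJ t(u)\le_\gJ t(b)$. In particular, by~(G2),
if $D$ is not regular then no word with two heavy positions has its value
in~$D$.

In the rest of this section and in the next one, $D$ is regular and $e\in D$
is a fixed idempotent.

\begin{Lemma}\label{l:rep}
Let $w$ be a countable normal word with no last position. Suppose that
$t(w_{\le x})\in D$ for every heavy position $x$. Then $t(w)=se^\omega$ for
some $s$ such that $s\gL e$ and $s\gR t(w_{\le x})$ for all these~$x$.
\end{Lemma}

\begin{proof}
Choose a cofinal sequence $x_0<x_1<\cdots$ of heavy positions. By Ramsey's
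theorem, we may assume that $t(w(x_i,x_j])$ has the same value $f$ for all
$i<j$. Then $f$ is an idempotent of $D$, and $s_0=t(w_{\le x_1})$ satisfies
$s_0f=s_0$. Write $e=qp$ and $f=pq$, and put $s=s_0pe$. Then
\[
t(w)=s_0f^\omega=s_0pe^\omega=se^\omega
\qquad\text{and}\qquad sq=s_0f^2=s_0 .
\]
Hence $s\gR s_0$, so that $s\in D$ and $s\gL e$ by~(G1). The elements
$t(w_{\le x})$ are all $\mathcal R$-equivalent, again by~(G1).
\end{proof}

For a normal word $w$ containing a heavy letter, put
\[
\lambda(w)=\begin{cases}
t(b)&\text{if $w$ begins with a heavy letter $b$,}\\
t(b)e^\os&\text{if $w$ begins with a light letter $b$,}\\
e^\os&\text{if $w$ has no first position.}
\end{cases}
\]
Dually, $\rho(w)$ is $t(b)$, $e^\omega t(b)$ or $e^\omega$, according to the
right end of~$w$.

\begin{Cor}\label{c:ends}
Let $w$ be a normal word containing a heavy letter, with $t(w)\in D$. Suppose
that $w$ is countable or that $F$ is an algebra $F_K$ of first-order types.
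Then $t(w)\gR\lambda(w)$ and $t(w)\gL\rho(w)$.
\end{Cor}

\begin{proof}
If $F=F_K$, a countable elementary substructure of $w$ is normal, has the
same ends and, by Lemma~\ref{l:comp}(1), has the same value. So we may assume
that $w$ is countable. By symmetry, we only consider $\rho$. If $w$ ends with
a heavy letter, apply~(G1). If it has no last position, Lemma~\ref{l:rep}
gives $t(w)=se^\omega$. As $e^\omega=ee^\omega$, we get $e^\omega\in D$, and
(G1) applies. Finally, if $w=ub$ with $b$ light, then $u$ has no last
position. Thus $t(u)\gL e^\omega$, and $t(w)\gL e^\omega t(b)$.
\end{proof}

\section{Lifting factorizations}\label{s:lift}

We keep the notation of Section~\ref{s:rep} and take $F=F_K$, with $K\ge1$. A
normal word is \emph{smooth} if it satisfies the following conditions.
\begin{itemize}
\item[(S1)] If $b$ and $c$ are consecutive letters, then $t(b)t(c)\in D$.
\item[(S2)] If a heavy letter $b$ is at a position which is not the first and
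has no predecessor, then $e^\omega t(b)\in D$. If it is at a position which
is not the last and has no successor, then $t(b)e^\os\in D$.
\item[(S3)] If a light letter $b$ occurs, then $e^\omega t(b)e^\os\in D$.
\end{itemize}
Factors of smooth words are smooth. Smoothness is expressed by a sentence
whose rank is an absolute constant: the data $K$, $D$ and $t$ only determine
which letters and pairs of letters are listed in it.

\begin{Thm}\label{t:local}
Let $w$ be a normal word containing a heavy letter.
\begin{enumerate}
\item If $t(w)\in D$ and $w$ neither begins nor ends with a light letter,
then $w$ is smooth.
\item If $w$ is smooth, then $t(w)$ belongs to $D$ and is determined by the
ends of~$w$.
\end{enumerate}
\end{Thm}

\begin{proof}
(1) Condition (S1) is clear. Consider a factorization $w=ubv$. If $u$ is
nonempty and has no last position, then $t(u)\gL e^\omega$ by
Corollary~\ref{c:ends}. Dually, $t(v)\gR e^\os$ if $v$ is nonempty and has no
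first position. So the elements in (S2) and (S3) are $\gJ$-equivalent to
$t(ub)$, $t(bv)$ and $t(ubv)$ respectively, and these lie in $D$.

(2) By~\eqref{e:gap}, $e^\omega$ and $e^\os$ lie in $D$. Using (S3), we see
that $\lambda(w),\rho(w)\in D$. Let $\hat t(w)$ be the unique element of $D$
which is $\mathcal R$-equivalent to $\lambda(w)$ and $\mathcal L$-equivalent
to $\rho(w)$. On the empty word and on a single light letter, let $\hat t$
agree with $t$. We have to prove that $t=\hat t$ on smooth words.

We first check that
\begin{equation}\label{e:mult}
\hat t(uv)=\hat t(u)\,\hat t(v)\qquad\text{whenever $uv$ is smooth.}
\end{equation}
Suppose that both $u$ and $v$ contain heavy letters. Then
$\rho(u)\lambda(v)\in D$. This is (S1) if $u$ has a last position and $v$ a
first one, (S2) or (S3) if exactly one of these positions exists,
and~\eqref{e:gap} if neither does. Hence $\hat t(u)\hat t(v)\in D$ by~(G2),
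and \eqref{e:mult} follows from (G1) and~(G4). If $u$ is a single light
letter $b$ and $v$ is nonempty, then $v$ has no first position. Thus
$t(b)\hat t(v)\gR t(b)e^\os=\lambda(uv)$, and we conclude in the same way.
The other cases are dual or trivial.

We now prove, by induction on $j\le K$, that $t(w)$ and $\hat t(w)$ have the
same $j$-type for every smooth word $w$. This is trivial for $j=0$. Assume it
for some $j<K$. For $s\in F$, choose a word $u$ of type $s$ and put
\[
\Phi(s)=\{(\tau_j(u_0),a,\tau_j(u_1)) : u=u_0au_1,\ a\in A\}.
\]
By Lemma~\ref{l:ef}, this set does not depend on $u$, and it determines the
$(j+1)$-type of $s$. Let $F^1$ act on triples by multiplying the first
coordinate on the left and the last coordinate on the right. A letter of a
concatenation lies in one of the concatenated words. So the induction
hypothesis gives
\begin{equation}\label{e:phi}
\Phi(t(w))=\bigcup_x\ \hat t(w_{<x})\,\Phi(t(w_x))\,\hat t(w_{>x}),
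\end{equation}
where $x$ ranges over the positions of $w$.

By~\eqref{e:mult}, we may remove a light first or last letter, so assume that
$w$ has none. Put $s=\hat t(w)$. For each $x$ we have
$s=\hat t(w_{<x})t(w_x)\hat t(w_{>x})$, so \eqref{e:phi} yields
$\Phi(t(w))\subseteq\Phi(s)$.

It remains to lift the factorizations of $s$ to $t(w)$. Write $s=ss's$ as
in~(G3). Then
\[
\Phi(s)=\Phi(ss')\,s\ \cup\ s\,\Phi(s's).
\]
By symmetry, it suffices to show that $\Phi(f)s\subseteq\Phi(t(w))$, where
$f=ss'$. Note that $f$ is an idempotent and $f\gR s$.

Suppose that $w$ has a first position $x$, with letter $b$. Then
$t(b)\gR s$, so $t(b)=ft(b)$. The term of~\eqref{e:phi} indexed by $x$
therefore contains $\Phi(f)\,t(b)\,\hat t(w_{>x})=\Phi(f)s$.

Suppose now that $w$ has no first position, and let $z=e^\os e^\omega$.
By~\eqref{e:gap}, we have $ze^\os=e^\os$. Thus $z$ is an idempotent, and
$z\gR e^\os\gR s\gR f$. In particular, $f$ is the type of a word $u^\os v$
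with $u$ of type $e$. The part of this word to the left of any position
begins with $u^\os$. Hence
\begin{equation}\label{e:z}
z\,\Phi(f)=\Phi(f).
\end{equation}
Choose a heavy position $x$ of $w$, with letter $b$, and put
\[
l=\hat t(w_{<x}),\qquad d=l\,t(b)=\hat t(w_{\le x}),\qquad r=\hat t(w_{>x}).
\]
Then $l\gR d\gR z$, $d\gL t(b)$ and $dr=s$. Write $t(b)=c_0d$ with
$c_0\in F^1$, and let $c=c_0z$. Since $zd=fd=d$, we have $t(b)=cd=cfd$. From
$lcd=d$ and $l\gR d$ we get $lc\gR z$. As $lc=lc_0z$, (G1) also gives
$lc\gL z$, so that $lc=z$ by~(G4). The term of~\eqref{e:phi} indexed by $x$
thus contains $lc\,\Phi(f)\,dr=z\,\Phi(f)\,s$, which equals $\Phi(f)s$
by~\eqref{e:z}. This completes the induction.
\end{proof}

\section{Reductions}\label{s:red}

Fix a compositional map $\alpha$ from the words over $A$ onto a set $M$ with
$n$ elements. Fix also $K\ge1$, and write $F=F_K$ and $\tau=\tau_K$. The
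integer $K$ is arbitrary, and no bound on ranks will depend on it. For
$s\in F$, let $\beta(s)=\alpha(\tau^{-1}(s))$, and put
\[
T=\{(X,s)\in\mathcal P(M)\times F : X\subseteq\beta(s)\}.
\]
Since $\alpha$ and $\tau$ are compositional, $T$ is a subalgebra of
$\mathcal P(M)\times F$. We call $X$ the \emph{content} and $s$ the
\emph{type} of $(X,s)$. The contents form a subalgebra $S$ of
$\mathcal P(M)$, and $|S|<2^n$. We write $\bar s=(\beta(s),s)$ for the
element of type $s$ with the largest content, and set $\bar1=1$.

\begin{Lemma}\label{l:min}
Let $J$ be a $\gJ$-class of $S$. There are a $\gJ$-class $J^\sharp$ of $T$
and a $\gJ$-class $D$ of $F$ with the following properties.
\begin{enumerate}
\item The set of contents of the elements of $J^\sharp$ is $J$, and their
types lie in $D$.
\item If $y\in T$ has its content in $J$ and is $\gJ$-below an element of
$J^\sharp$, then $y\in J^\sharp$.
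\end{enumerate}
\end{Lemma}

\begin{proof}
Take $J^\sharp$ minimal among the $\gJ$-classes of $T$ whose contents lie in
$J$. This gives~(2). The types of its elements lie in a single $\gJ$-class
$D$. Let $y\in J^\sharp$ and $X\in J$. Since $T$ projects onto $S$, there are
$p,q\in T^1$ such that $pyq$ has content $X$. By~(2), $pyq\in J^\sharp$.
\end{proof}

A \emph{reduction}, on a given class of words over $T$, partitions each word
into intervals, called \emph{blocks}, and replaces each block by one letter
of $T$, its \emph{label}. We require two things.
\begin{itemize}
\item The content of the label contains the content of the product of the
block. Nothing is required of its type.
\item The relation ``$x$ and $x'$ lie in the same block'' and the properties
``the block of $x$ has label $y$'', for $y\in T$, are defined by formulas
that do not depend on the word.
\end{itemize}
The \emph{rank} of the reduction is the largest rank of these formulas. By
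\emph{constant rank} we mean a rank bounded by an absolute constant. Case
distinctions on letters do not increase the rank, however large $T$ may be.
In describing a reduction, we leave unmentioned the positions that are
unchanged.

A reduction can only enlarge the content of the product of the whole word.
Reductions can be composed, by substituting the formulas of the first for the
atomic formulas in those of the second. The rank of the composite is at most
the sum of the ranks.

Let $I$ be an ideal of $S$, possibly empty. A word over $T$ is
\emph{$I$-reduced} if every factor with at least two positions contains a
letter with content in $I$. It is \emph{$I$-normal} if, in addition, the
positions with content outside $I$ have no neighbours. Every word is
$S$-reduced, while an $\emptyset$-reduced word is a single letter.

\begin{Lemma}\label{l:abs}
There is a reduction of constant rank which turns $I$-reduced words into
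$I$-normal words. Each of its nontrivial blocks has exactly one letter with
content in $I$, and is labelled by its product.
\end{Lemma}

\begin{proof}
Join each position with content outside $I$ to its successor if it has one,
and otherwise to its predecessor if it has one. Such a neighbour has its
content in $I$, so the blocks have at most three positions. Label them by
their products. The new word is $I$-reduced. A remaining position with
content outside $I$ had no neighbour, and it acquires none because the blocks
are finite.
\end{proof}

\section{Descending through the ideals}\label{s:desc}

Let $I$ be a nonempty ideal of $S$ and let $J$ be a maximal $\gJ$-class among
those contained in $I$. Then $I'=I\setminus J$ is an ideal. This section
proves the following result.

\begin{Prop}\label{p:desc}
There is a reduction of rank $O(n+|J|)$ which turns $I$-reduced words into
$I'$-reduced words.
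\end{Prop}

Call a letter of $T$ \emph{light}, \emph{heavy} or \emph{low} according as
its content lies in $S\setminus I$, in $J$ or in $I'$. Take $J^\sharp$ and
$D$ from Lemma~\ref{l:min}. By that lemma,
\begin{equation}\label{e:low}
\text{an element $\gJ$-below $J^\sharp$ whose type is not in $D$ is low.}
\end{equation}
For each $X\in S$ choose $\theta(X)\in T$ of content $X$, taking it in
$J^\sharp$ when $X\in J$. We apply Sections~\ref{s:rep} and~\ref{s:lift} to
the alphabet $B=\theta(S\setminus I')$, with $t$ the map that gives the type.

A word over $T$ is \emph{split} if its heavy letters belong to $J^\sharp$,
and every factor with no low letter and at least two heavy positions has a
product whose type is outside~$D$.

\begin{Lemma}\label{l:split}
There is a reduction of constant rank which turns $I$-reduced words into
split $I$-normal words.
\end{Lemma}

\begin{proof}
Apply Lemma~\ref{l:abs}, and then replace each letter of content $X$ by
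$\theta(X)$. Let $w$ be the result. Its factors without low letters are
normal words over~$B$.

For heavy positions $x\le x'$, write $x\approx x'$ and $x'\approx x$ if
$w[x,x']$ has no low letter and $t(w[x,x'])\in D$. If $x\le x'\le x''$ are
heavy, then $x\approx x''$ holds if and only if $x\approx x'$ and
$x'\approx x''$. One direction follows by passing to factors. For the other,
(G1) gives $t(w[x,x'])\gL t(w_{x'})$, whence
$t(w[x,x''])\gL t(w[x',x''])$. So $\approx$ is an equivalence, and the convex
hulls of its classes are disjoint and have no low letter. These hulls are our
blocks.

If $D$ is not regular, $\approx$ is equality. If $D$ is regular,
Theorem~\ref{t:local} shows that $x\approx x'$ holds exactly when $w[x,x']$
is a smooth word over $B$. In both cases, the hulls are definable in constant
rank.

Let $H$ be the factor on a hull. To each heavy position $x$ of $H$ associate
the triple
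\begin{equation}\label{e:triple}
(l,y,r)=\bigl(t(H_{<x}),\ w_x,\ t(H_{>x})\bigr).
\end{equation}
It is definable from $x$ in constant rank. This is trivial if $D$ is not
regular. Otherwise $H$ is smooth, since a failure of (S1)--(S3) would already
occur in a factor $w[x',x'']$ with $x'\approx x''$. Each of $H_{<x}$ and
$H_{>x}$ is empty or contains a heavy letter, and in the latter case its type
is determined by its ends, by Theorem~\ref{t:local}.

Fix a linear order on $F^1\times T\times F^1$. Take the least triple
$(l,y,r)$ that occurs in $H$, and label $H$ by $\bar l\,y\,\bar r$. This
defines a reduction of constant rank. The label has type $t(H)$ and is
$\gJ$-below $J^\sharp$. Hence it is low or belongs to $J^\sharp$. In
particular, the new word is $I$-reduced.

The new word is split. Indeed, consider one of its factors with no low letter
and two heavy positions. It comes from a factor of $w$ which has the same
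type, has no low letter, and contains heavy positions $x<x'$ of distinct
hulls. If this type were in $D$, we would have $x\approx x'$, which is
absurd.

Finally, apply Lemma~\ref{l:abs} again. The heavy letters remain in
$J^\sharp$, by Lemma~\ref{l:min}(2). A factor without low letters comes from
such a factor with the same product and as many heavy positions. So the word
remains split.
\end{proof}

\begin{Lemma}\label{l:finish}
There is a reduction of rank $O(n+|J|)$ which turns split $I$-normal words
into $I'$-reduced words.
\end{Lemma}

\begin{proof}
Let $w$ be split and $I$-normal. We proceed in three steps. Every letter that
we create will be low. Hence, at each stage, a factor without low letters is
a factor of $w$ itself. In particular, by~\eqref{e:low}, the product of two
consecutive heavy letters is low.

\emph{Step 1: shuffles.} If two intervals carrying shuffles intersect, then
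they have the same set of letters and their union carries a shuffle. So every
shuffle without low letters lies in a maximal one, and the maximal ones are
disjoint. We take them as blocks. Two positions lie in such a block exactly
when they lie in an open interval carrying a shuffle without low letters.
This is expressible in constant rank.

Let $H$ be a block and $Q$ its set of letters. By Lemma~\ref{l:comp}, the
products of all shuffles of $Q$ have the same type $s$. As $w$ is
$I$-reduced, $Q$ contains a heavy letter $y$, which we choose as a function
of $Q$. As $w$ is split, $s\notin D$. Now $H=H_0yH_1$, where $H_0$ and $H_1$
are shuffles of $Q$. So we may label $H$ by $\bar s\,y\,\bar s$. This element
has type $s$, and is low by~\eqref{e:low}.

\emph{Step 2: powers.} Put two heavy positions in the same block if the
closed interval between them is discrete and all its letters have the same
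content. Consider a nontrivial block, with underlying ordering $O$ and common
content $Y$. Then $O$ is discrete and $Y^2\in I'$. If $|O|<2|S|+2$, use the
label $\theta(Y)^{|O|}$.

Otherwise write $O=O_0+2+O_1$, where $O_0$ and $O_1$ have at least $|S|$
elements. Let $s$ be the type of $\theta(Y)$ and let $f$ be its idempotent
power. Put $l=f$ if $O$ has a first element, and $l=s^\os$ if it does not. We
claim that $Y^{O_0}\subseteq\beta(l)$. The ordering $O_0$ is discrete and has
a last element. If it is infinite, then $s^{O_0}=l$ by Lemma~\ref{l:comp},
and the claim holds because $\theta(Y)^{O_0}\in T$. If it is finite, then
$Y^{O_0}=Y^m$ for arbitrarily large $m$, while $s^m=f$ for large $m$ by
aperiodicity. This proves the claim. Dually, $Y^{O_1}\subseteq\beta(r)$,
where $r=f$ if $O$ has a last element and $r=s^\omega$ otherwise. We label
the block by the low letter $\bar l\,\theta(Y)^2\,\bar r$. Counting positions
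up to $2|S|+2$ takes rank $O(n)$, and the rest takes constant rank.

\emph{Step 3: pairs.} Consecutive heavy letters now have different contents.
For each $Y\in J$ in turn, join every position of content $Y$ to its
successor, provided that the successor exists and is heavy. These pairs are
disjoint, and we label them by their products. This takes $|J|$ reductions of
constant rank.

Suppose that the final word has a factor with at least two positions and no
low letter. It is a factor of $w$. Its light positions have no neighbours,
and no two of its heavy positions are consecutive. So it is densely ordered,
and contains a shuffle. This is impossible, since that shuffle would have
been absorbed in Step~1.
\end{proof}

Proposition~\ref{p:desc} follows by composing the reductions of
Lemmas~\ref{l:split} and~\ref{l:finish}.

\section{Restricted set quantifiers}\label{s:sets}

In this section all words are countable. Let $\Lambda$ be one of the five
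extensions of FO studied in~\cite{CS}. They allow quantification,
respectively, over
\begin{itemize}
\item initial segments, which gives the logic FO[cut];
\item finite sets, which gives weak MSO;
\item initial segments and finite sets;
\item well-ordered sets;
\item scattered sets, that is, sets containing no copy of $\mathbb Q$.
\end{itemize}
We call these sets \emph{admissible}. The last four logics contain weak MSO,
because a set is finite exactly when each nonempty subset has a least and a
greatest element. Also FO[cut] can say that a closed interval is finite: it
is discrete, and each of its nonempty initial segments has a last element.
Ranks now count all quantifiers, and $\tau_k$ and $F_k$ refer to $\Lambda$.
The composition method of~\cite{She} takes the following form.

\begin{Lemma}\label{l:logic}
\begin{enumerate}
\item The map $\tau_k$ is compositional.
\item The words over $F_k$ with a given product form a $\Lambda$-definable
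language.
\item A formula about a definable interval, or about the word of blocks of a
definable partition into intervals with definable labels, can be translated
into a formula about the original word. Its rank is bounded by a computable
function of the ranks involved.
\end{enumerate}
\end{Lemma}

\begin{proof}
A subset of $\prod u_i$ is finite, well-ordered or scattered if and only if
the same is true of its traces on the $u_i$ and of its \emph{support}, the
set of indices with nonempty trace. An initial segment has full traces up to
some cut, empty traces after it, and at most one other trace, at the cut.

For~(1), play the Ehrenfeucht--Fra\"\i ss\'e games in the factors separately.
Answer an empty trace by an empty trace and, for initial segments, a full
trace by a full trace. The union of the answers is then admissible.

For~(2), use induction on $k$, allowing types with free variables. The
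$(k+1)$-type of $\prod u_i$ is determined by the $k$-types of its expansions
by a position or an admissible set. Such an expansion is described by
choosing, for each index in its support, one of the $k$-types of expansions
that the $(k+1)$-type of $u_i$ allows. This choice is encoded by finitely
many admissible sets of indices. For a position, one index suffices. For an
initial segment, one needs an initial segment of indices and at most one
further index. We quantify over these data and apply the induction
hypothesis.

For~(3), note that the admissible subsets of an interval are the traces of
admissible sets. Likewise, a set of blocks is admissible exactly when it is
the set of blocks meeting some admissible set of positions.
\end{proof}

On finite words FO[cut] is no stronger than FO. So (2) implies that $F_k$ is
aperiodic when $\Lambda$ is FO[cut].

We need two results on countable words. By~\cite{CCP}, a finite algebra is
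determined by its tables for the binary product, the powers $\omega$ and
$\os$, and shuffles. The tables that arise are characterized by decidable
axioms, and the recognized languages are effectively MSO-definable.
By~\cite{CS}, it is decidable whether an MSO-definable language is
$\Lambda$-definable.

\begin{Lemma}\label{l:list}
There is a computable function $g$ with the following property. If a
$\Lambda$-definable language over at most $m$ letters is recognized by a
compositional map with at most $m$ values, then it is $\Lambda$-definable in
rank $g(m)$.
\end{Lemma}

\begin{proof}
List the finitely many languages recognized in this way, and select the
$\Lambda$-definable ones. For each of them, find a definition by exhaustive
search, using the decidability of MSO over countable orderings~\cite{Rab}.
Take the largest rank found.
\end{proof}

We now repeat Sections~\ref{s:red} and~\ref{s:desc} with the types of
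$\Lambda$, and with one change: the formulas of a reduction read and define
only the \emph{contents} of letters. Types are still attached to the letters,
but serve only in the proof. This does not affect Lemmas~\ref{l:min}
and~\ref{l:abs}. Reductions compose by Lemma~\ref{l:logic}(3).

\begin{Prop}\label{p:desc2}
There is a reduction, defined in $\Lambda$ and of rank bounded by a
computable function of $n$, which turns $I$-reduced words into $I'$-reduced
words.
\end{Prop}

\begin{proof}
We first follow the proof of Lemma~\ref{l:split}. After $\theta$ has been
applied, each letter is determined by its content. Theorem~\ref{t:local} was
used only to define $\approx$ and the triples~\eqref{e:triple} when $D$ is
regular. We distinguish two cases.

Suppose that the subgroups of $D$ are trivial. Let $N$ be the language of
normal words $v$ over $B$ with at least two positions and $t(v)\in D$. It is
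$\Lambda$-definable, by Lemma~\ref{l:logic}(2). Let $\gamma(v)$ be $v$ itself
if $v$ is a letter, the ends of $v$ if $v\in N$, and $0$ otherwise.

We claim that $\gamma$ is compositional. Let $u=\prod u_i$ lie in $N$, and
let $v=\prod v_i$ with $\gamma(v_i)=\gamma(u_i)$ for all $i$. Each $u_i$ is a
letter or lies in $N$. So $t(u_i)=t(v_i)$, by Corollary~\ref{c:ends}
and~(G4). Thus $u$ and $v$ have the same value and the same ends. Since the
$v_i$ are normal, a failure of normality in $v$ would involve only end
letters of the $v_i$ and factors $v_i$ that are single letters. It would then
also occur in $u$. Hence $v\in N$, and the claim follows.

The map $\gamma$ has at most $(|S|+2)^2$ values. By Lemma~\ref{l:list}, $N$
and hence $\approx$ are definable in a rank computable from $n$. Next
consider~\eqref{e:triple}, with $H_{>x}$ nonempty. If $H_{>x}$ has a last
position, then its type lies in $D$ and is determined by its ends. Otherwise,
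by Lemma~\ref{l:rep} and Corollary~\ref{c:ends}, its type is $se^\omega$,
where $s$ is the unique element with $s\gL e$ and $s\gR\lambda(H_{>x})$. So
it is again determined by the ends. The same holds for $H_{<x}$, and the rest
of the proof of Lemma~\ref{l:split} is unchanged.

Suppose now that the subgroup of $D$ at $e$ contains some $h\ne e$. Then
$\Lambda$ is not FO[cut], so it contains weak MSO. We have
$h^\omega=e^\omega$, whence $he^\omega=e^\omega$. If $e^\omega$ were in $D$,
it would be $\mathcal R$-equivalent to $e$, and we would get $h=he=e$. So
$e^\omega\notin D$, and dually $e^\os\notin D$. Every infinite word has a
factor with no last or no first position. By Corollary~\ref{c:ends}, the
normal words with value in $D$ are therefore finite. Thus $x\approx x'$ means
that $w[x,x']$ is a finite word of heavy letters satisfying~(S1), which weak
MSO expresses in constant rank.

The hulls are now finite or of order type $\omega$, $\os$ or $\os+\omega$. We
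label each of them by its product in $T$. This label has the type of the hull
and is $\gJ$-below $J^\sharp$, which is all that the proof of
Lemma~\ref{l:split} uses. Its content is definable in weak MSO, effectively
from the tables of $S$. Indeed, weak MSO and MSO are effectively equivalent
on finite words and on words of length $\omega$~\cite{McN}, and a word of
type $\os+\omega$ may be cut at any position. There are finitely many
possible tables for each $n$, so the rank is computably bounded.

It remains to adapt Lemma~\ref{l:finish}. In Step~1, take the maximal
intervals without low letters on which the word of contents is a shuffle, and
label them by their products. The content of the product depends only on the
set of contents that occur, by Lemma~\ref{l:comp}(3), and the product is low
by~\eqref{e:low}. In Step~2, replace ``discrete'' by ``finite'' in the
definition of the blocks. An infinite block then has one of three order
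types, distinguished by its ends, and we label it by its product. So we do
for finite blocks if $\Lambda$ contains weak MSO. For FO[cut], we label
finite blocks as before, which requires only the aperiodicity of $F$. Step~3
and the final argument are unchanged.
\end{proof}

\section{Main results}\label{s:main}

We can now bound the rank at which inseparability has to be tested.

\begin{Thm}\label{t:rank}
There is a constant $C$ with the following property. Let $L_1,\dots,L_m$ be
languages of arbitrary words, or of countable words, recognized by a
compositional map with $n$ values. If some first-order $\equiv_r$-class meets
all of them, where $r=Cn2^n$, then they are inseparable in FO.

For countable words, the same holds for each logic of Section~\ref{s:sets},
with $r$ a computable function of~$n$.
\end{Thm}

\begin{proof}
Let $\alpha$ be the given map, let $K\ge1$, and form $T$ and $S$ as in
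Section~\ref{s:red}. In a word $w$ over $A$, replace each letter $a$ by
$(\{\alpha(a)\},\tau_K(a))$. We obtain an $S$-reduced word whose product has
content $\{\alpha(w)\}$. Remove the $\gJ$-classes of $S$ one at a time,
always taking a maximal one, and apply Proposition~\ref{p:desc} each time.
The result is $\emptyset$-reduced, so it is a single letter. Its content
$X(w)$ belongs to $S$ and contains $\alpha(w)$.

The ranks of these reductions add up to $O(\sum_J(n+|J|))=O(n2^n)$. Hence,
for a suitable absolute constant $C$, the set $X(w)$ depends only on the
$\equiv_r$-class of $w$.

Now let $w_i\in L_i$ be $\equiv_r$-equivalent words. All the $\alpha(w_i)$
lie in $X(w_1)$, which is contained in $\beta(s)$ for some $s\in F_K$. So
there are words $w_i'$ of $K$-type $s$ with $\alpha(w_i')=\alpha(w_i)$, and
thus $w_i'\in L_i$. Since $K$ was arbitrary, the languages are inseparable.
For the other logics, use Proposition~\ref{p:desc2} and
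Lemma~\ref{l:logic}(3) in the same way.
\end{proof}

The map that sends a word of any cardinality to its MSO type of a given rank
is compositional, and the number of its values has a computable
bound~\cite{She}. This leads to the answer to the question left open
in~\cite{CGM}.

\begin{Thm}\label{t:main}
For MSO-definable languages of countable words, the separation and covering
problems are decidable for FO and for each of the five logics of
Section~\ref{s:sets}. A separator can be computed whenever there is one.
\end{Thm}

\begin{proof}
Given MSO sentences $\varphi_1,\dots,\varphi_m$, compute a rank $r$ as in
Theorem~\ref{t:rank}, and a finite list of sentences defining the
$\equiv_r$-classes. The languages are inseparable if and only if, for some
$\chi$ in the list, each $\varphi_i\wedge\chi$ has a countable model. This is
decidable~\cite{Rab}. If $m=2$ and the test fails, then the disjunction of
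those $\chi$ for which $\varphi_1\wedge\chi$ has a countable model is a
separator.
\end{proof}

Theorem~\ref{t:main} includes the cases of countable scattered words and of
words indexed by $\mathbb Q$, since these restrictions can be written into
the input. For FO we may also leave the countable setting.

\begin{Cor}\label{c:unc}
First-order separation and covering are decidable
\begin{enumerate}
\item for MSO-definable languages of words indexed by ordinals less
than~$\omega_2$;
\item for languages of words indexed by $\mathbb R$ that are defined by
existential MSO sentences.
\end{enumerate}
\end{Cor}

\begin{proof}
We regard these as languages of arbitrary words. The map that records whether
a word has at most $\aleph_1$ positions is compositional, and being
well-ordered is expressible in MSO.

The map that records whether a word has one position, has more positions and
embeds in $\mathbb R$, or does not embed in $\mathbb R$, is also
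compositional. Indeed, an ordered sum embeds in $\mathbb R$ if and only if
every summand does, and so does the sum obtained by shrinking each nontrivial
summand to two points. Among the orderings that embed in $\mathbb R$, those
isomorphic to $\mathbb R$ are the dense, Dedekind complete ones without
extreme elements. This is expressible in MSO.

In both cases, the input languages are therefore recognized by a
compositional map with a computably bounded number of values. We may argue as
for Theorem~\ref{t:main}, provided that the satisfiability of
$\varphi_i\wedge\chi$ can be tested. In~(1), this is B\"uchi's theorem that
the monadic theory of the ordinals less than $\omega_2$ is decidable;
see~\cite{She,Gur}. In~(2), it is the decidability of the universal monadic
theory of $(\mathbb R,<)$, due to Burgess and Gurevich~\cite{BG}.
\end{proof}

Arbitrary MSO sentences cannot be allowed in~(2). A language is separable
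from itself exactly when it is empty, and the monadic theory of
$(\mathbb R,<)$ is undecidable~\cite{She,Gur}.

Finally, let $\varphi$ and $\psi$ be first-order sentences using the order
and unary predicates. An \emph{interpolant over $\mathbb R$} is a first-order
sentence $\chi$, using only the order and the predicates common to both, such
that $\varphi\to\chi$ and $\chi\to\psi$ hold in every expansion of
$(\mathbb R,<)$. Quantify existentially the other predicates in $\varphi$ and
in $\neg\psi$. The interpolants are exactly the separators of the two
resulting sentences, so Corollary~\ref{c:unc} applies.

\begin{Cor}
It is decidable whether two first-order sentences with unary predicates have
an interpolant over $(\mathbb R,<)$.\qed
\end{Cor}

\end{document}
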